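# A short proof of non-explosion for the stochastic heat equation on $\mathbb R^d$ under the Osgood condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Foondun, Huang and Salins proved that the stochastic heat equation on $\mathbb R^d$ has a unique global solution when the drift satisfies the Osgood condition and the diffusion coefficient satisfies a related growth bound. We give a short, self-contained proof of their theorem, including its Hölder regularity statement. We truncate the coefficients along a deterministic staircase in time and use one moment, of fixed order, to show that the solution rarely reaches the staircase. The argument also removes a logarithmic factor from their hypothesis on the diffusion coefficient.

## 1. Introduction

### 1.1 Setting

Consider
$$
\partial_t u=\tfrac12\Delta u+b(u)+\sigma(u)\dot W\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=u_0,
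$$
where $u_0$ is bounded and deterministic, and $b,\sigma$ are locally Lipschitz with $b(0)=\sigma(0)=0$. The centered Gaussian noise $\dot W$ has covariance $\delta(t-s)f(x-y)$. Here $f$ is a nonnegative, nonnegative-definite function or, more generally, tempered measure. The filtration satisfies the usual conditions.

Let $G_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and
$$
\kappa(s)=\iint G_s(y)G_s(y+z)\,dy\,f(dz)=(2\pi)^{-d}\int e^{-s|\xi|^2}\widehat f(d\xi).
$$
We assume that, for some $\alpha\in(0,1]$,
$$
\limsup_{s\downarrow0}s^{1-\alpha}\kappa(s)<\infty. \tag{N}
$$
Space-time white noise in dimension one has $\alpha=1/2$.

Call a random field $u$ *admissible* if it is predictable and $\sup_{t\le T}\|u(t)\|_{L^\infty}<\infty$ a.s. for every $T$. A *solution* is an admissible field such that, for each $(t,x)$, almost surely
$$
u(t,x)=G_t*u_0(x)+\int_0^t\!\!\int G_{t-s}(x-y)\big[b(u(s,y))\,dy\,ds+\sigma(u(s,y))\,W(ds,dy)\big]. \tag{1}
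$$

Throughout, $g:(0,\infty)\to[1,\infty)$ is a nondecreasing function satisfying the Osgood condition
$$
\int_1^\infty\frac{dr}{r\,g(r)}=\infty. \tag{O}
$$

### 1.2 Previous results

Dalang, Khoshnevisan and Zhang [4] proved global existence on an interval, with space-time white noise, when $b(z)=O(|z|\log|z|)$ and $\sigma(z)=o(|z|(\log|z|)^{1/4})$. Chen and Huang [2] carried their moment method to $\mathbb R^d$. They obtained global solutions when $b(z)=o(|z|\log|z|)$ and $\sigma(z)=o(|z|(\log|z|)^{\alpha/2})$, under condition (3) below with $\alpha'=\alpha<1$. With $O$ in place of $o$, they obtained solutions up to a deterministic time.

Salins [8] treated general Osgood drifts on bounded domains by a stopping-time argument related to that of Mueller [6]. For such drifts on $\mathbb R^d$, the best result I know is the following theorem, in which $h(r)=rg(r)$ in the original notation.

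**Theorem A** (Chen, Foondun, Huang and Salins [1, Theorem 1.6]). *Assume (N), (O), $g\ge e^{1/\alpha}$, and*
$$
|b(z)|\le|z|\,g(|z|),\qquad |\sigma(z)|\le\frac{|z|\,g(|z|)^{\alpha/2}}{\sqrt{\log g(|z|)}}\qquad(z\ne0). \tag{2}
$$
*Let $u_0\in L^p\cap L^\infty$ with $(d+2)/\alpha\le p<\infty$. Then (1) has a unique global solution. If moreover*
$$
\int(1+|\xi|^2)^{\alpha'-1}\widehat f(d\xi)<\infty\quad\text{for some }\alpha'\in(0,1], \tag{3}
$$
*then $u\in C^{\alpha'/2-,\,\alpha'-}((0,T]\times\mathbb R^d)$ a.s. for every $T$.*

The solutions in [1] have paths locally bounded in $L^p\cap L^\infty$, so our uniqueness class contains theirs. Hölder continuity on $(0,T]$ is meant locally in time, as it must be, since $u_0$ may be discontinuous.

The only proof of Theorem A that I know is the one in [1]. It has four main parts:

1. It adapts the moment theory of [2] for Lipschitz equations.
2. It bounds all moments of the stochastic convolution in $L^p\cap L^\infty$, tracking their dependence on the order $k$. This uses Seidler's Banach-space Burkholder–Davis–Gundy inequality with constant $O(\sqrt k)$ [10].
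3. It sums these moments to obtain a Gaussian tail bound.
4. It restarts the equation at the random times at which the norm triples, and applies the tail bound to the gaps between those times.

### 1.3 What is new

We prove the following stronger theorem without any of these four parts.

**Theorem 1.** *Assume (N), (O), and*
$$
|b(z)|\le|z|\,g(|z|),\qquad|\sigma(z)|\le|z|\,g(|z|)^{\alpha/2}\qquad(z\ne0). \tag{4}
$$
*Let $u_0\in L^p\cap L^\infty$ with $2/\alpha<p<\infty$. Then (1) has a global solution, unique up to modification. It has a version such that, for every $T>0$ and $\theta\in(0,\alpha)$, almost surely:*

*(i) $\sup_{t\le T}\big(\|u(t)\|_{L^p}+\|u(t)\|_{L^\infty}\big)<\infty$;*

*(ii) $u(t,x)-G_t*u_0(x)$ is uniformly Hölder continuous on $[0,T]\times\mathbb R^d$, with exponent $\theta/2$ in $t$ and $\theta$ in $x$.*

**Theorem 1 implies Theorem A.** Under the hypotheses of Theorem A we have $\log g\ge1$, so (2) implies (4). Also $(d+2)/\alpha>2/\alpha$. This gives existence and uniqueness.

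For $s\le1$,
$$
s^{1-\alpha'}(1+|\xi|^2)^{1-\alpha'}\le1+s|\xi|^2\le e^{s|\xi|^2},
$$
so (3) implies (N) with exponent $\alpha'$. Conditions (4) and $p>2/\alpha$ persist when $\alpha$ increases, so Theorem 1 applies with exponent $\max(\alpha,\alpha')$. Finally, $G_t*u_0(x)$ is bounded and Lipschitz on $[\varepsilon,T]\times\mathbb R^d$ for each $\varepsilon>0$. Hence (ii) gives the stated regularity. ∎

Theorem 1 also covers the critical case of [2], globally in time: take $g(r)=C\log(e+r)$. For $\alpha<1$, the growth $\sigma(z)\sim z(\log|z|)^{\alpha/2}$ lies outside Theorem A, as noted in [1].

**The idea.** The moment method of [4, 2] truncates the coefficients at a constant level, and it was doubted in [1] that it extends easily beyond drifts of order $|z|\log|z|$. We let the level rise with time. It stays at $8^n$ for a deterministic time $c/g(8^n)$, and we skip every level with $g(8^n)>2^n$. By (O), the remaining times still have infinite sum.

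A moment bound for the solution doubles at each step, so it is $O(2^n)$ on step $n$. Passing to the supremum costs one more factor $g(8^n)\le2^n$. The expected supremum is therefore $O(4^n)$, far below $8^n$.

This staircase, carried out in Section 3, is the new ingredient. Times of order $1/g$ at geometric levels appear in [8, 1] as lower bounds for gaps between stopping times. The lemmas of Section 2 are variants of standard facts, and we prove them in full. Lemma 3 uses the factorization method of Da Prato, Kwapień and Zabczyk [5], which was applied to this equation in [9, 2, 1].

## 2. Three standard lemmas

We take for granted only the basic properties of the Walsh integral [11, Chapter 2], [3] and of real continuous local martingales [7, Chapter IV]. For a predictable field $\Psi$, put
$$
Q_t(\Psi)=\int_0^t\!\!\iint\Psi(s,y)\Psi(s,y+z)\,dy\,f(dz)\,ds .
$$

- **Moments.** If $Q_T(|\Psi|)<\infty$ a.s., then $M_t=\int_0^t\!\int\Psi\,dW$, $t\le T$, is a continuous local martingale with quadratic variation $Q_t(\Psi)$. The scalar Burkholder–Davis–Gundy (BDG) inequality gives $\mathbb E|M_t|^k\le C_k\,\mathbb E\,Q_t(\Psi)^{k/2}$. The size of $C_k$ plays no role below.
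- **Locality.** We have $M_t=0$ a.s. on $\{Q_t(\Psi)=0\}$. So if two integrands agree $ds\,dy$-a.e. on an event, their integrals agree a.s. on that event.
- **Stochastic Fubini.** If $\Psi_a$ depends measurably on a parameter $a$, its integral has a jointly measurable version. If $\mu$ is a finite measure and $\int\mathbb E\,Q_t(|\Psi_a|)\,\mu(da)<\infty$, the integrals against $\mu$ and $W$ may be interchanged.

For a predictable field $u$, the process $\|u(t)\|_{L^\infty}=\lim_j(\int|u(t)|^jG_1\,dx)^{1/j}$ is predictable. The passage times used below are therefore stopping times.

Fix $T>0$. From now on, all fields are defined on $[0,T]\times\mathbb R^d$. Since $\kappa$ is nonincreasing, (N) gives
$$
\kappa(s)\le Cs^{\alpha-1}\qquad(0<s\le T). \tag{5}
$$
For bounded predictable fields $F,\Phi$ and $0\le\beta<\alpha/2$, define
$$
I_\beta[F,\Phi](t,x)=\int_0^t\!\!\int(t-s)^{-\beta}G_{t-s}(x-y)\big[F(s,y)\,dy\,ds+\Phi(s,y)\,W(ds,dy)\big].
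$$
By (5), this exists for every $(t,x)$. For a random function $X$ on $\mathbb R^d$, let
$$
\|X\|_k=\Big(\mathbb E\int|X(x)|^k\,dx\Big)^{1/k},\qquad
\|X\|_*=\operatorname*{ess\,sup}_x\big(\mathbb E|X(x)|^2\big)^{1/2}.
$$
The second norm is used only for uniqueness.

**Lemma 2 (moments).** *Let $\|\cdot\|$ be either $\|\cdot\|_k$ with $k\ge2$, or $\|\cdot\|_*$. There is a constant $K$, depending only on this norm, $f$ and $T$, such that*
$$
\|I_\beta[F,\Phi](t)\|\le\int_0^t(t-s)^{-\beta}\|F(s)\|\,ds+K\Big(\int_0^t(t-s)^{\alpha-1-2\beta}\|\Phi(s)\|^2\,ds\Big)^{1/2}.
$$

*Proof.* Both norms are translation invariant and $\int G_t=1$, so Minkowski's inequality bounds the term containing $F$.

The stochastic term $Z(x)$ is the terminal value of a martingale with total quadratic variation
$$
Q(x)=\int_0^t(t-s)^{-2\beta}\iint G_{t-s}(y)G_{t-s}(y+z)\,\Phi(s,x+y)\Phi(s,x+y+z)\,dy\,f(dz)\,ds .
$$
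Apply BDG for each $x$ and integrate in $x$ to get $\|Z\|_k^2\le C\|Q\|_{k/2}$. By Cauchy–Schwarz,
$$
\|\Phi(s,\cdot+y)\Phi(s,\cdot+y+z)\|_{k/2}\le\|\Phi(s)\|_k^2 .
$$
Since $f\ge0$, Minkowski's inequality gives
$$
\|Q\|_{k/2}\le\int_0^t(t-s)^{-2\beta}\kappa(t-s)\|\Phi(s)\|_k^2\,ds,
$$
and (5) finishes this case. For $\|\cdot\|_*$, use $\mathbb E Z(x)^2=\mathbb E Q(x)$ and bound the expectation of the product of the two $\Phi$ factors by $\|\Phi(s)\|_*^2$. ∎

For either norm, put $\mathcal N_\lambda(v)=\sup_{t\le T}e^{-\lambda t}\|v(t)\|$. Suppose that $\|F(s)\|,\|\Phi(s)\|\le L\|v(s)\|$ for a.e. $s$. Then Lemma 2 gives the usual contraction estimate
$$
\mathcal N_\lambda(I_0[F,\Phi])\le L\Big(\frac1\lambda+\frac{K\sqrt{\Gamma(\alpha)}}{(2\lambda)^{\alpha/2}}\Big)\mathcal N_\lambda(v)\le\tfrac12\,\mathcal N_\lambda(v), \tag{6}
$$
provided $\lambda$ is large in terms of $L,K,\alpha$.

Let $\rho(t,x)=|t|^{1/2}+|x|$, which satisfies the triangle inequality. Write
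$$
[v]_\theta=\sup\Big\{\frac{|v(w)-v(w')|}{\rho(w-w')^\theta}:\ w\ne w'\text{ in }[0,T]\times\mathbb R^d\Big\}.
$$

**Lemma 3 (paths).** *Let $F,\Phi$ be bounded and predictable, and put $A_k=\sup_{s\le T}(\|F(s)\|_k+\|\Phi(s)\|_k)$. Suppose that $A_k<\infty$ and $0<\theta<\alpha-(d+2)/k$. Then $I=I_0[F,\Phi]$ has a continuous, hence predictable, version, and*
$$
\mathbb E\,[I]_\theta+\mathbb E\sup_{[0,T]\times\mathbb R^d}|I|\le CA_k ,
$$
*with $C$ independent of $F,\Phi$. If also $A_p<\infty$ for some $p>2/\alpha$, then $\sup_{t\le T}\|I(t)\|_{L^p}<\infty$ a.s.*

*Proof.* Put $D=d+2$, $q=k/(k-1)$ and $\beta=(\theta+D/k)/2<\alpha/2$. Let $Y=I_\beta[F,\Phi]$, extended by zero for times outside $[0,T]$. By Lemma 2,
$$
\mathbb E\|Y\|_{L^k(\mathbb R^{1+d})}^k\le(CA_k)^k. \tag{7}
$$
Define
$$
H(t,x)=\frac{\sin\pi\beta}{\pi}\,t^{\beta-1}G_t(x)\quad(t>0),\qquad H(t,x)=0\quad(t\le0).
$$
The identity $\int_s^t(t-r)^{\beta-1}(r-s)^{-\beta}dr=\pi/\sin\pi\beta$, the semigroup property and stochastic Fubini give, for each $(t,x)$,
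$$
I(t,x)=\iint H(t-r,x-z)\,Y(r,z)\,dz\,dr\quad\text{a.s.} \tag{8}
$$
Fubini applies because $H$ is integrable on $(0,T)\times\mathbb R^d$, $\Phi$ is bounded, and $\int_0^Ts^{-2\beta}\kappa(s)\,ds<\infty$.

We claim the Morrey-type bound
$$
\|H(\cdot+\zeta)-H\|_{L^q(\mathbb R^{1+d})}\le C\rho(\zeta)^\theta . \tag{9}
$$
The function $H$ is smooth away from the origin, and $H(r^2t,rx)=r^{-\nu}H(t,x)$ with $\nu=D-2\beta=D/q-\theta$. By scaling, it suffices to prove (9) when $\rho(\zeta)=1$.

Homogeneity gives $H\le C\rho^{-\nu}$, $|\nabla_xH|\le C\rho^{-\nu-1}$ and $|\partial_tH|\le C\rho^{-\nu-2}$. By the mean value theorem, $|H(w+\zeta)-H(w)|\le C\rho(w)^{-\nu-1}$ when $\rho(w)\ge2$. The $q$-th power of the left side of (9) is thus at most
$$
C\int_{\rho\le3}\rho^{-\nu q}\,dw+C\int_{\rho\ge2}\rho^{-(\nu+1)q}\,dw .
$$
The set $\{\rho\le r\}$ has volume proportional to $r^D$, and $\nu q<D<(\nu+1)q$ because $0<\theta<1$. Both integrals are therefore finite, which proves (9).

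Taking $\zeta=(T,0)$ in (9) shows that $H\in L^q((0,T)\times\mathbb R^d)$. So whenever $Y\in L^k$, the right side of (8) converges at every point of $[0,T]\times\mathbb R^d$. Take it as our version of $I$. Hölder's inequality and (9) give $[I]_\theta\le C\|Y\|_{L^k}$. Since $I(0,\cdot)=0$, we also have $\sup|I|\le T^{\theta/2}[I]_\theta$. Now apply (7).

For the last assertion, choose $\theta$ so close to $\alpha-D/k$ that $\beta>1/p$. This does not change the continuous version. By (8) and the inequalities of Minkowski and Hölder,
$$
\|I(t)\|_{L^p}\le\int_0^t(t-r)^{\beta-1}\|Y(r)\|_{L^p}\,dr\le C\|Y\|_{L^p(\mathbb R^{1+d})}\qquad(t\le T).
$$
The right side is a.s. finite by Lemma 2. ∎

Let $\chi_R(z)=\max(-R,\min(z,R))$ denote truncation at level $R$.

**Lemma 4 (uniqueness).** *Let $u,v$ be admissible and let $\tau$ be a stopping time. Suppose that, for each $(t,x)$, both fields satisfy (1) a.s. on $\{t<\tau\}$. Then, for each $(t,x)$, $u(t,x)=v(t,x)$ a.s. on $\{t<\tau\}$.*

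*Proof.* For $R>0$, let
$$
\eta=\tau\wedge\inf\{t\le T:\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}>R\},
$$
with $\inf\emptyset=\infty$. Put $w=(u-v)1_{\{t<\eta\}}$ and $F=\big(b(\chi_Ru)-b(\chi_Rv)\big)1_{\{t\le\eta\}}$. Define $\Phi$ in the same way from $\sigma$. By locality, for each $(t,x)$,
$$
w(t,x)=1_{\{t<\eta\}}I_0[F,\Phi](t,x)\quad\text{a.s.} \tag{10}
$$
Let $L$ be a Lipschitz constant for $b$ and $\sigma$ on $[-R,R]$. Then $\|F(s)\|_*,\|\Phi(s)\|_*\le L\|w(s)\|_*$, except at the countably many $s$ with $\mathbb P(\eta=s)>0$.

By (6) for the norm $\|\cdot\|_*$, we get $\mathcal N_\lambda(w)\le\frac12\mathcal N_\lambda(w)$. As $\mathcal N_\lambda(w)\le R$, it is zero. Hence $F=\Phi=0$ a.e., and (10) gives $w(t,x)=0$ a.s. for every $(t,x)$. By admissibility, a.s. $\eta=\tau$ for all large $R$. ∎

## 3. Proof of Theorem 1

Uniqueness is Lemma 4 with $\tau=\infty$.

For existence, fix one exponent $k\ge p$ with $k>(d+2)/\alpha$, and put $U=\|u_0\|_{L^k}<\infty$. Let $K$ be the constant of Lemma 2 for $\|\cdot\|_k$, and choose $c>0$ so that
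$$
c+K\sqrt{c^\alpha/\alpha}\le\tfrac12 . \tag{11}
$$

### Step 1. The staircase

Put $g_n=g(8^n)$. Since
$$
\int_{8^n}^{8^{n+1}}\frac{dr}{rg(r)}\le\frac{\log8}{g_n},
$$
condition (O) gives $\sum_n1/g_n=\infty$. The indices with $g_n>2^n$ contribute only a finite amount to this sum. Therefore the numbers
$$
a_n=\begin{cases}c/g_n&\text{if }g_n\le2^n,\\0&\text{otherwise}\end{cases}
$$
satisfy $\sum_na_n=\infty$.

Fix $N\ge1$. Put $t_N=0$ and, for $n\ge N$,
$$
t_{n+1}=t_n+a_n,\qquad J_n=[t_n,t_{n+1})\cap[0,T],\qquad R_N(t)=8^n\ \text{ for }t\in J_n .
$$
The intervals $J_n$ partition $[0,T]$, and only finitely many are nonempty. If $J_n$ is nonempty, then $g_n\le2^n$.

### Step 2. The truncated equation

Consider the equation $v=\mathcal Tv$, where
$$
\mathcal Tv=G_t*u_0+I_0\big[b(\chi_{R_N}v),\,\sigma(\chi_{R_N}v)\big]
$$
and the truncation at time $s$ is at level $R_N(s)$. Its coefficients vanish at zero and are bounded and Lipschitz, uniformly in time.

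We solve it in the Banach space of predictable fields with $\sup_te^{-\lambda t}\|v(t)\|_p<\infty$, identifying fields at distance zero. For such $v$, the two integrands are bounded and have bounded $\|\cdot\|_p$ norms. They therefore have bounded $\|\cdot\|_\ell$ norms for every $\ell\ge p$, and Lemma 3 provides a predictable version of $\mathcal Tv$. By (6), for large $\lambda$, $\mathcal T$ maps the space into itself and is a contraction.

Let $v$ be the fixed point, and let $u_N$ be the version of $\mathcal Tv$ given by Lemma 3. Since $u_N=v$ a.e., for each $(t,x)$ we have almost surely
$$
u_N=G_t*u_0+I_0[F,\Phi],\qquad F=b(\chi_{R_N}u_N),\quad\Phi=\sigma(\chi_{R_N}u_N). \tag{12}
$$
By Lemma 2, $\sup_t\|u_N(t)\|_k<\infty$. By Lemma 3, applied with arbitrarily large exponents $\ell$, the field $u_N$ has properties (i) and (ii) on $[0,T]$.

### Step 3. The moment bound doubles at each step

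Let $m_n=\sup_{t\in J_n}\|u_N(t)\|_k$, with $m_n=0$ if $J_n$ is empty. By (4) and the monotonicity of $g$,
$$
\|F(s)\|_k\le g_jm_j,\qquad\|\Phi(s)\|_k\le g_j^{\alpha/2}m_j\qquad(s\in J_j). \tag{13}
$$
Since $\alpha\le1$ and $J_j$ has length at most $a_j$,
$$
\int_{J_j\cap[0,t]}(t-s)^{\alpha-1}ds\le a_j^\alpha/\alpha .
$$
Apply Lemma 2 with $\beta=0$ to (12), and split the time integrals over the intervals $J_j$. Using the subadditivity of the square root, then $g_ja_j\le c$ and (11), we get
$$
m_n\le U+\sum_{j=N}^n\Big(g_ja_j+K\sqrt{(g_ja_j)^\alpha/\alpha}\Big)m_j\le U+\frac12\sum_{j=N}^nm_j .
$$
As $m_n$ is finite, this gives $m_n\le2U+\sum_{j=N}^{n-1}m_j$. By induction,
$$
m_n\le2^{\,n-N+1}U\le2^nU. \tag{14}
$$

### Step 4. The solution rarely reaches the staircase

Fix $n\ge N$. By (13), (14) and the bound $g_j\le2^j$ on nonempty steps,
$$
\|F(s)\|_k,\ \|\Phi(s)\|_k\le4^nU\qquad(s\in J_N\cup\dots\cup J_n).
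$$
On $J_n\times\mathbb R^d$, the field $I_0[F,\Phi]$ does not change if $F$ and $\Phi$ are multiplied by $1_{\{s<t_{n+1}\}}$. Lemma 3 therefore gives
$$
\mathbb E\sup_{t\in J_n}\|u_N(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C\,4^nU\le C_1 4^n,
$$
where $C_1$ depends on neither $n$ nor $N$.

Let $\tau_N=\inf\{t\le T:\|u_N(t)\|_{L^\infty}>R_N(t)\}$, with $\inf\emptyset=\infty$. By Markov's inequality,
$$
\mathbb P(\tau_N<\infty)\le\sum_{n\ge N}\frac{C_14^n}{8^n}=2C_1\,2^{-N}. \tag{15}
$$

### Step 5. Removing the truncation

Before time $\tau_N$ the truncation has no effect. By locality, $u_N$ satisfies (1) a.s. on $\{t<\tau_N\}$. By Lemma 4 and the continuity of $u_N-u_M$, the fields $u_N$ and $u_M$ coincide on $[0,T]\times\mathbb R^d$ a.s. on $\{\tau_N=\tau_M=\infty\}$.

By (15) and the Borel–Cantelli lemma, a.s. $\tau_N=\infty$ for all large $N$. So the sequence $(u_N)$ is a.s. eventually constant. Let $u$ be its pointwise limit, set to zero where no finite limit exists.

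The field $u$ is predictable and inherits (i) and (ii). It equals $u_N$ a.s. on $\{\tau_N=\infty\}$, so by locality it satisfies (1) a.s. on that event. These events cover $\Omega$ up to a null set. Hence $u$ is a solution on $[0,T]$.

By Lemma 4 and continuity, the solutions obtained for $T=1,2,\dots$ agree a.s. on their common domains. Together they give the required global solution. ∎

## References

Statements and numbering from [1] and [2] refer to the arXiv versions.

[1] L. Chen, M. Foondun, J. Huang and M. Salins, *Global solution for superlinear stochastic heat equation on $\mathbb R^d$ under Osgood-type conditions*, Nonlinearity 38 (2025), 055026. arXiv:2310.02153.

[2] L. Chen and J. Huang, *Superlinear stochastic heat equation on $\mathbb R^d$*, Proc. Amer. Math. Soc. 151 (2023), 4063–4078. arXiv:2208.03853.

[3] R. C. Dalang, *Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s*, Electron. J. Probab. 4 (1999), no. 6.

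[4] R. C. Dalang, D. Khoshnevisan and T. Zhang, *Global solutions to stochastic reaction–diffusion equations with super-linear drift and multiplicative noise*, Ann. Probab. 47 (2019), 519–559.

[5] G. Da Prato, S. Kwapień and J. Zabczyk, *Regularity of solutions of linear stochastic equations in Hilbert spaces*, Stochastics 23 (1987), 1–23.

[6] C. Mueller, *Long time existence for the heat equation with a noise term*, Probab. Theory Related Fields 90 (1991), 505–517.

[7] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[8] M. Salins, *Global solutions to the stochastic reaction-diffusion equation with superlinear accretive reaction term and superlinear multiplicative noise term on a bounded spatial domain*, Trans. Amer. Math. Soc. 375 (2022), 8083–8099.

[9] M. Sanz-Solé and M. Sarrà, *Hölder continuity for the stochastic heat equation with spatially correlated noise*, in Seminar on Stochastic Analysis, Random Fields and Applications III, Progr. Probab. 52, Birkhäuser, 2002, 259–268.

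[10] J. Seidler, *Exponential estimates for stochastic convolutions in 2-smooth Banach spaces*, Electron. J. Probab. 15 (2010), 1556–1573.

[11] J. B. Walsh, *An introduction to stochastic partial differential equations*, in École d'été de probabilités de Saint-Flour XIV–1984, Lecture Notes in Math. 1180, Springer, 1986, 265–439.
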